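# Higher-rank local Donaldson–Thomas theory of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconescu identified stable ADHM sheaves with trivial rank one framing with stable pairs on a local curve. He conjectured that higher-rank framings are related to a higher-rank local Donaldson–Thomas theory, which he left undefined. We extend his isomorphism to every framing bundle, define that theory, and prove the comparison in equivariant K-theory. We then compute the ADHM partition function in every rank, genus and degree as a sum over all admissible solutions of the Bethe equations. This gives rationality and a functional equation.

## 1. Introduction

### 1.1 Setting

Let $C$ be a smooth connected complex projective curve of genus $g$. Fix line bundles $M_1,M_2$ of degrees $m_1,m_2$ and a vector bundle $W$ of rank $r\ge1$. Put $M_{12}=M_1\otimes M_2$ and $m=m_1+m_2$.

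An *ADHM sheaf* is a coherent sheaf $V$ on $C$ with maps
$$B_i:V\otimes M_i\to V,\qquad I:W\to V,\qquad J:V\otimes M_{12}\to W,\qquad [B_1,B_2]+IJ=0.$$
Let $V^{\rm gen}$ be the smallest $B$-invariant subsheaf containing $I(W)$. For $V$ of rank $d$ and degree $e$ we consider two moduli spaces.

* $\mathcal A^{PT}(d,e)$: $V$ is locally free and $V/V^{\rm gen}$ is torsion. This is the space of stable ADHM sheaves of [D].
* $\mathcal A^{DT}(d,e)$: $V=V^{\rm gen}$, and $V$ may have torsion.

Let $\pi:Y=\operatorname{Proj}\operatorname{Sym}(\mathcal O\oplus M_1\oplus M_2)\to C$, with homogeneous coordinates $z_0,z_1,z_2$, and let $D_\infty=\{z_0=0\}$. A *framed complex* is a perfect complex $F$ on $Y$ with an isomorphism $F|_{D_\infty}\simeq\pi^*W|_{D_\infty}$. Its *type* $(d,e)$ is the rank and degree of $R\pi_*F(-1)[1]$.

It is a *DT complex* if it is a torsion-free sheaf. It is a *PT complex* if $\mathcal H^0(F)$ is torsion-free, $\mathcal H^1(F)$ has finite length, the other cohomology sheaves vanish, and $\operatorname{Hom}(\mathcal O_y[-1],F)=0$ for all closed points $y$.

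### 1.2 Previous results

Diaconescu [D, Theorem 1.9] identified $\mathcal A^{PT}$ and its obstruction theory with those of stable pairs when $W=\mathcal O_C$. For general framing, Szendrői [Sz] gave a bijection of isomorphism classes on the DT side. Nesterov [Ne] compared quasimaps with unframed sheaves on products of a curve and a projective surface.

The strongest enumerative results I know are these.

* Kuhn, Liu and Thimm [KLT] proved the K-theoretic DT/PT vertex correspondence in rank one. Monavari [M2] deduced it for local curves in rank one and expressed both sides through vertex series.
* Schimpf [Sc] computed the rank one cohomological theory of local curves in terms of Bethe roots. He proved rationality, a functional equation and a restriction on poles. The rank one cohomological form of Theorem C(1) below also appears there.
* In higher rank, Fasola, Monavari and Ricolfi [FMR] computed the K-theoretic vertex without legs. Toda [To] proved a numerical DT/PT formula on projective Calabi–Yau threefolds. Smirnov [Sm] proved rationality of the genus zero capped vertex for instanton moduli.

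Bethe equations appear in quasimap K-theory in [AO]. Formulas of the shape (2) below were predicted in physics [NS, BZ].

### 1.3 New results

**Theorem A.** *Let $W$ be any vector bundle and $\bullet\in\{DT,PT\}$. The assignment $F\mapsto R\pi_*F(-1)[1]$ induces an equivalence between the derived moduli stack of $\bullet$ complexes of type $(d,e)$ and the natural derived enhancement of $\mathcal A^\bullet(d,e)$. It is natural in $(C,M_1,M_2,W)$. The classical truncations are algebraic spaces. On them it identifies the perfect obstruction theory given by $R\operatorname{Hom}(F,F(-1))[1]$ with the one given by the ADHM deformation complex.*

For the remaining results let $W=W_1\oplus\dots\oplus W_r$ be a sum of line bundles. The torus $T=(\mathbb C^*)^{2+r}$ acts on $M_i$ and $W_a$ with characters $t_i$ and $u_a$. Put
$$\kappa=t_1t_2,\qquad \mathbb K=\mathbb Q(t_i^{1/2},u_a^{1/2}),\qquad [w]=w^{1/2}-w^{-1/2}.$$
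On a space with trivial torus action, consider a line bundle of weight $\chi$ and first Chern class $\rho$, and put $w=\chi\exp\rho$. Define a multiplicative class $\hat a$ by $\hat a(w)=1/[w]$ if $\chi\ne1$, and $\hat a(w)=\rho/[w]$ if $\chi=1$. The fixed loci are projective (§3), and we set
$$Z^\bullet_d=\sum_e q^e\int_{[\mathcal A^\bullet(d,e)^T]^{\rm vir}}\hat a(T^{\rm vir})\in\mathbb K((q)).$$
By virtual Riemann–Roch [FG], this is the localized Euler characteristic of the symmetrized virtual structure sheaf of [NO]. By Theorem A, $Z_d^{DT}$ counts framed torsion-free sheaves of rank $r$. We take it as the definition of rank $r$ local DT theory.

Let $\Lambda_d=\mathbb K[x_1^{\pm1},\dots,x_d^{\pm1}]^{S_d}$ and $\det=x_1\cdots x_d$. For $\tau\in\Lambda_d[\det^{1/2}]$, define $Z_d^{PT}(\tau)$ by also inserting $\operatorname{ch}\tau(V|_c)$, where $c$ is a point of $C$.

Let $t_3$ be a further variable. Put $\omega=t_1t_2t_3$, $\theta_i=t_i\,\partial/\partial t_i$, and
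$$\varphi=\frac{[\omega^r]}{[\omega][\omega^{r/2}q][\omega^{r/2}q^{-1}]}\cdot\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2]},\qquad \operatorname{Exp}f=\exp\sum_{k\ge1}\frac{f(t^k,q^k)}k.$$

**Theorem B.** *For all $r,g,d$ and all $M_i,W_a$,*
$$Z^{DT}_d=Z^{DT}_0\,Z^{PT}_d,\qquad Z_0^{DT}((-1)^rq)=\operatorname{Exp}\Big(\big((2-2g)\theta_3-m_1\theta_1-m_2\theta_2\big)\varphi\big|_{t_3=1}\Big).$$

To compute $Z_d^{PT}$, write the following Laurent polynomial as a sum over monomials $w$:
$$\sum_{i,a}\Big(\frac{x_i}{u_a}+\frac{u_a}{\kappa x_i}\Big)+\Big(\frac1{t_1}+\frac1{t_2}-\frac1\kappa\Big)\sum_{i,j}\frac{x_i}{x_j}-\sum_{i\ne j}\frac{x_i}{x_j}=\sum_w\epsilon_w\,w.\tag{1}$$
For each variable $y\in\{x_i,t_1,t_2,u_a\}$ put $\Pi_y=\prod_w[w]^{\epsilon_w\deg_yw}$. Set
$$\mathsf E=\prod_w[w]^{\epsilon_w},\qquad H=\mathsf E\cdot\det\Big(\frac{\partial\log\Pi_{x_i}}{\partial\log x_j}\Big),\qquad \Omega=\Pi_{t_1}^{-m_1}\Pi_{t_2}^{-m_2}\prod_a\Pi_{u_a}^{-\deg W_a}.$$
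The functions $\Pi_{x_i}$, $H$ and $\det^{rm/2}\Omega$ lie in $\mathbb K(x)$, and the last two are symmetric.

The *Bethe equations* are $\Pi_{x_i}=q$ for $1\le i\le d$. A solution is *admissible* if all $x_i\neq0$ and $w(x)\ne1$ for every monomial $w$ in (1).

A *box* is a triple $p=(a,i,j)$ with $1\le a\le r$ and $i,j\ge0$. Its weight is $\chi_p=u_at_1^it_2^j$. The boxes form $r$ disjoint copies of the poset $\mathbb N^2$. A *multipartition* $\lambda$ is a finite lower set of boxes.

**Theorem C.**

1. *Up to permutation, the admissible solutions over $\overline{\mathbb K((q))}$ are in bijection with the multipartitions $\lambda$ of size $d$. The solution $x^\lambda=(x_p^\lambda)_{p\in\lambda}$ satisfies $x^\lambda_p\in\chi_p+q\mathbb K[[q]]$.*
2. *Take the square root of $x_p^\lambda$ with constant term $\chi_p^{1/2}$. Then*
$$Z^{PT}_d(\tau)=\sum_{|\lambda|=d}\tau(x^\lambda)\,H(x^\lambda)^{g-1}\,\Omega(x^\lambda).\tag{2}$$
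3. *Let $\tau\in\det^{rm/2}\Lambda_d$; for example, $\tau=1$ if $rm$ is even. Then $Z_d^{PT}(\tau)\in\mathbb K(q)$. Give $W^\vee$ the weights $u_a^{-1}$ and put $\tau^\vee(x)=\tau(1/(\kappa x_1),\dots,1/(\kappa x_d))$. Then*
$$Z^{PT}_{d,W^\vee}(\tau^\vee;q^{-1})=q^{dm}Z^{PT}_{d,W}(\tau;q).$$

Let $Z^{\rm ADHM}_{d,W}=\sum_eq^e\int_{[\mathcal A^{PT}(d,e)]^{\rm vir}}1$ be Diaconescu's cohomological series, and let $Z^{DT,\rm coh}_{d,W}$ be its DT analogue. Put $s_i=c_1(t_i)$ and $\mathsf M(q)=\prod_{k\ge1}(1-q^k)^{-k}$.

**Corollary D.** *For all $r,g,d$ and all $M_i,W_a$, the series $Z^{\rm ADHM}_{d,W}$ is rational in $q$. It satisfies $Z^{\rm ADHM}_{d,W^\vee}(q^{-1})=q^{dm}Z^{\rm ADHM}_{d,W}(q)$ and*
$$Z^{DT,\rm coh}_{d,W}=\mathsf M((-1)^rq)^{\,r\left(m+(2g-2)\frac{(s_1+s_2)^2}{s_1s_2}\right)}\;Z^{\rm ADHM}_{d,W}.$$

The last identity is a precise form of the higher-rank relation conjectured in the introduction of [D]. Theorem B extends the DT/PT theorem of [M2] to every rank. Theorem C extends Schimpf's formula, for insertions at a point, both to every rank and to K-theory. We do not treat other descendents or the location of poles.

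## 2. Proof of Theorem A

Over a derived affine scheme $S$, a *derived ADHM datum* is a perfect complex $V$ on $C\times S$, maps $B_i,I,J$ as above, and a null-homotopy of $[B_1,B_2]+IJ$. If $S$ is classical and $V$ is a flat family of sheaves, negative Ext groups vanish, so this is an ordinary family of ADHM sheaves. Thus $\mathcal A^\bullet(d,e)$ is the truncation of an open derived substack. This is the enhancement in the theorem.

**Step 1: framed complexes are equivalent to derived ADHM data.** Put $U=\mathcal O\oplus M_1\oplus M_2$ and $E_k=R\pi_*F(k)$. By the relative Beilinson theorem [Or], perfect complexes on $Y\times S$ are equivalent to modules, perfect over $C\times S$, over the algebra $\pi_*\mathcal End(\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(2))$.

This algebra is triangular, with off-diagonal entries $U,U,\operatorname{Sym}^2U$. Replacing $\operatorname{Sym}^2U$ by $[\bigwedge^2U\to U\otimes U]$ resolves it by a dg tensor algebra. So $F$ is equivalent to the following data, where $M_0=\mathcal O$:

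* perfect complexes $E_{-2},E_{-1},E_0$;
* maps $a_i:E_{-2}\otimes M_i\to E_{-1}$ and $b_i:E_{-1}\otimes M_i\to E_0$, given by multiplication by $z_i$;
* homotopies $h_{ij}:b_ia_j\sim b_ja_i$ for $0\le i<j\le2$.

On the $\mathbb P^1$-bundle $D_\infty$, pullback from the base is fully faithful. Its image consists of the complexes $G$ with $R\pi_*G(-1)=0$. A framing therefore amounts to the condition that $a_0$ be an equivalence, together with an equivalence $\operatorname{cone}(b_0)\simeq W$.

We may thus put $E_{-2}=E_{-1}=V[-1]$, $a_0=1$ and $a_i=B_i$. The data $(E_0,b_0,\operatorname{cone}(b_0)\simeq W)$ are equivalent to a map $I:W\to V$, with $E_0$ the fibre of $I$.

For $i=1,2$, the pair $(b_i,h_{0i})$ is a contractible choice, so we may take $b_i=b_0B_i$. Finally, $h_{12}$ is a null-homotopy of $b_0[B_1,B_2]$. This is the same as a lift $-J$ of $[B_1,B_2]$ through $I$, with its homotopy. All these steps are functorial in $S$ and in $(C,M_i,W)$, which proves Step 1.

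**Step 2: the open substacks agree.** It suffices to check this on $\mathbb C$-points. A framed complex is a vector bundle near $D_\infty$.

On $X=Y\setminus D_\infty$ put $y_i=z_i/z_0$. The graph of $X\to Y$ in $X\times_CY$ is cut out by the regular sequence $z_i-y_iz_0$. When $V$ is a sheaf, its Koszul resolution presents $F|_X$ as the following complex in degrees $-1,0,1$:
$$\pi^*(V\otimes M_{12})\xrightarrow{\ \alpha\ }\pi^*(V\otimes M_1\oplus V\otimes M_2\oplus W)\xrightarrow{\ \beta\ }\pi^*V,$$
$$\alpha=(B_2-y_2,\ y_1-B_1,\ J)^t,\qquad\beta=(B_1-y_1,\ B_2-y_2,\ I).$$
This has three consequences.

(a) $\pi_*\mathcal H^1(F)=V/V^{\rm gen}$. Indeed, a map out of $\operatorname{coker}\beta$ is a map out of $V$ that kills $I(W)$ and intertwines $B_i$ with $y_i$, and the $B_i$ commute on $V/V^{\rm gen}$.

(b) $\mathcal H^{-1}(F)=0$ and $\mathcal H^0(F)$ is torsion-free. Suppose first that $V$ is locally free. Then $\alpha$ is fibrewise injective outside codimension two. So $\alpha$ is injective, and its cokernel has projective dimension at most one and is locally free in codimension one. Such a sheaf is torsion-free.

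In general, $J$ kills the torsion subsheaf of $V$, so the $B_i$ commute on it. It gives a subcomplex, the Koszul complex of the regular sequence $y_i-B_i$, whose cohomology lies in degree $1$. The claim then follows from the locally free case.

(c) For $y\in X$ over $c\in C$, we have $\operatorname{Hom}(\mathcal O_y[-1],F)\cong H^{-2}(F\otimes^L\mathcal O_y)$. This is the joint eigenspace $B_i=y_i$ in $\operatorname{Tor}_1(V,\mathcal O_c)$, where the $B_i$ commute. It vanishes for all $y$ exactly when $V$ is locally free.

By (a)–(c), the DT and PT conditions on the two sides agree whenever $V$ is a sheaf. It remains to show that $V$ is a sheaf if $F$ is a DT or PT complex. Put $G=\mathcal H^0(F)$ and use
$$0\to G(k-1)\to G(k)\to\pi^*W(k)|_{D_\infty}\to0.$$
For $k\ge0$ this gives $R^2\pi_*G(k-1)\cong R^2\pi_*G(k)$, so $R^2\pi_*G(-1)=0$ by Serre vanishing. For $k\le-1$ it shows that local sections of $\pi_*G(-1)$ are divisible by every power of $z_0$, hence are zero. So $V$ is an extension of $\pi_*\mathcal H^1(F)$ by $R^1\pi_*G(-1)$, and is a sheaf.

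**Step 3: obstruction theories.** Both derived stacks are built from stacks of perfect complexes and are locally of finite presentation [TV]. Their tangent complexes are $R\operatorname{Hom}(F,F(-1))[1]$ and $\mathcal C[1]$. Here $\mathcal C$ is the ADHM deformation complex, the total complex of
$$\begin{aligned}R\operatorname{Hom}(V,V)&\to\bigoplus_iR\operatorname{Hom}(V\otimes M_i,V)\oplus R\operatorname{Hom}(W,V)\oplus R\operatorname{Hom}(V\otimes M_{12},W)\\&\to R\operatorname{Hom}(V\otimes M_{12},V).\end{aligned}$$
An equivalence of derived stacks identifies the induced obstruction theories [STV].

The cohomology of $\mathcal C$ lies in degrees $0,\dots,3$. Elements of $H^0$ and of $(H^3)^\vee$ are maps $V\to V$ and $V\to V\otimes M_{12}\otimes K_C$ that commute with the $B_i$ and kill $I(W)$. They factor through $V/V^{\rm gen}$, so they vanish under either stability condition. Hence the obstruction theories are perfect. The same argument, applied to an automorphism minus the identity, shows that automorphism groups are trivial. ∎

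## 3. Fixed loci and reduction to genus zero

The rank one fixed loci and their components were studied in [M1, M2, GLMRS, Sc]. We give a uniform treatment in all ranks.

For a multipartition $\lambda$, let $P^{PT}_\lambda$ be the poset $\lambda$. Let $P_\lambda^{DT}$ be its complement, with the order reversed. A *configuration* is a finitely supported order-preserving function $n:P^\bullet_\lambda\to\mathbb N$, and we put $|n|=\sum n_p$. A *block* is a finite, nonempty, connected upper set $S\subset P_\lambda^\bullet$. Splitting the sets $\{n\ge k\}$ into components shows that every configuration is a sum of indicator functions $1_S$ of blocks.

Let $C^{[n]}\subset\prod_p\operatorname{Sym}^{n_p}C$ be the closed subscheme of tuples of divisors with $D_p\le D_{p'}$ whenever $p\le p'$ in $P_\lambda^\bullet$. For $p=(a,i,j)$ put $L_p=W_a\otimes M_1^i\otimes M_2^j$, and let $V_\lambda=\bigoplus_{p\in\lambda}L_p$.

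**Lemma 1.** *The $T$-fixed locus in $\coprod_e\mathcal A^\bullet(d,e)$ is the disjoint union of the $C^{[n]}$, over $|\lambda|=d$ and configurations $n$. On $C^{[n]}$ we have $e=\deg V_\lambda+|n|$ and*
$$V=\bigoplus_{p\in\lambda}L_p(D_p)\quad(PT),\qquad V=V_\lambda\oplus\bigoplus_{p\notin\lambda}L_p|_{D_p}\quad(DT).$$

*Proof.* There are no nontrivial automorphisms, so a fixed family is equivariant and $V$ splits into flat weight spaces. By stability only the weights $\chi_p$ occur. Hence $J=0$, the $B_i$ commute, and $B_1^iB_2^jI$ gives a map $L_p\to V_p$ to the weight space of $\chi_p$.

In the DT case this map is onto. So, over a connected base, $V_p$ is $L_p$ or $L_p|_{D_p}$ for a relative effective divisor $D_p$. In the PT case the map is generically onto on each fibre, so $V_p$ is $0$ or $L_p(D_p)$. The $B_i$ are then determined. They exist exactly when the rank one summands form a lower set and the divisors are nested as stated. ∎

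In K-theory, $T^{\rm vir}=R\Gamma(C,\mathcal T(V))$, where
$$\mathcal T(V)=W^\vee V+V^\vee WM_{12}^{-1}-(1-M_1^{-1})(1-M_2^{-1})V^\vee V.\tag{3}$$
As a Laurent polynomial in the $M_i$ and $W_a$, $\mathcal T(V_\lambda)$ is the tangent character of the instanton moduli space at its isolated fixed point $\lambda$ [NY]. So $T_\lambda=R\Gamma(C,\mathcal T(V_\lambda))$ has no trivial weight. Put
$$G_\lambda=\sum_au_a-(1-t_1)(1-t_2)\sum_{p\in\lambda}\chi_p=\sum_{p\text{ addable}}\chi_p-\kappa\sum_{p\text{ removable}}\chi_p .$$

**Lemma 2.** *For $k=(k_S)$ with $\sum_Sk_S1_S=n$, let $\Sigma_k:\prod_S\operatorname{Sym}^{k_S}C\to C^{[n]}$ send $(D_S)$ to the tuple $D_p=\sum_{S\ni p}D_S$. Then*
$$[C^{[n]}]^{\rm vir}=\sum_k\Sigma_{k*}\Big[\prod_S\operatorname{Sym}^{k_S}C\Big].$$

*Proof.* Write $V=V_\lambda+Q$, with $Q$ of rank zero, and regard $G_\lambda$ as a K-class on $C$. Then
$$\mathcal T(V)-\mathcal T(V_\lambda)=G_\lambda^\vee Q+G_\lambda Q^\vee M_{12}^{-1}-(1-M_1^{-1})(1-M_2^{-1})Q^\vee Q.$$
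By Riemann–Roch, the virtual dimension of $C^{[n]}$ is $\sum_pn_p\nu_p$, where $\nu_p$ is the coefficient of $\chi_p$ in $(1-\kappa^{-1})G_\lambda$.

In one copy of $\mathbb N^2$, let $c_1,\dots,c_s$ be the maximal elements of $P^\bullet_\lambda$, listed along the boundary of $\lambda$. Then $\nu$ equals $1$ at each $c_i$, equals $-1$ at each greatest lower bound $c_i\wedge c_{i+1}$, and vanishes elsewhere.

Suppose a block $S$ omits $c_i\wedge c_{i+1}$. Then no element of $S$ lies below both one of $c_1,\dots,c_i$ and one of $c_{i+1},\dots,c_s$. By connectedness, $S$ meets only one of these two lists. Thus $S$ contains a consecutive run of the $c_i$, and exactly the meets inside that run. Hence $\sum_{p\in S}\nu_p=1$, and $\sum_Sk_S$ equals the virtual dimension for every $k$.

The maps $\Sigma_k$ are finite and their images cover $C^{[n]}$. So $C^{[n]}$ has the expected dimension, and its virtual class is its fundamental class.

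Now restrict $\Sigma_k$ to the dense open set where all $\sum k_S$ points are distinct. There it is injective, and different $k$ have disjoint images. It is also étale there. Indeed, deformations split over the points, and nested divisors of degree one indexed by a connected set are equal. So the $\Sigma_k$ are birational onto distinct, generically reduced components. ∎

Fix $\lambda$. In the PT case insert a monomial $\prod_{p\in\lambda}x_p^{c_p}$, where $x_p=\operatorname{ch}V_p|_c$ and $c_p\in\frac12\mathbb Z$. In the DT case omit the $c_p$. Write the contribution of $\lambda$ as
$$Z_\lambda^\bullet=q^{\deg V_\lambda}\,\hat a(T_\lambda)\prod_p\chi_p^{c_p}\cdot N^\bullet_\lambda,\qquad N_\lambda^\bullet\in1+q\mathbb K[[q]].\tag{4}$$

**Lemma 3.** *$Z^\bullet_\lambda$ and $N^\bullet_\lambda$ are given by group homomorphisms to $\mathbb K((q))^\times$, evaluated on the tuple $(1-g,m_1,m_2,(\deg W_a),(c_p))$. In particular they are determined by their values for $g=0$.*

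*Proof.* We use the method of [EGL]. The claim is clear for the prefactor in (4). By Lemma 2,
$$N^\bullet_\lambda=\sum_{k\ge0}\frac1{k!}\sum_{S_1,\dots,S_k}q^{\sum|S_i|}\int_{C^k}\hat a(T^{\rm vir}-T_\lambda)\exp\Big(\sum_i\sum_{p\in S_i}\operatorname{pr}_i^*\gamma_p\Big),$$
where $\gamma_p\in H^2(C,\mathbb Q)$ has degree $c_p$. This expression makes sense for disconnected $C$ and is multiplicative under disjoint union.

Let $o_1,\dots,o_k$ be the universal points. By (3), $T^{\rm vir}-T_\lambda$ is a combination, independent of $C$, of classes $R\Gamma(L(\sum l_io_i))-R\Gamma(L)$, where $L$ is a monomial in the $M_i$ and $W_a$. Add or remove the points one at a time. This writes each such class as a signed sum of line bundles built from the diagonals $\Delta_{ij}$ and the pullbacks of $L$ and $K_C$.

The integrand is therefore a universal series in these divisor classes and the $\gamma_p$. Since $\Delta_{ij}^2=-\Delta_{ij}\operatorname{pr}_i^*K_C$, its integral depends only on the stated tuple, with $\chi(\mathcal O_C)$ in place of $1-g$. Disconnected curves realize all tuples, and disjoint union adds them. ∎

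## 4. Proof of Theorem B

A bar will denote inversion of all torus variables. Put $\Delta=(1-t_1)(1-t_2)(1-t_3)$ and
$$\mathsf v(G,Q)=\bar GQ-\omega^{-1}G\bar Q+\omega^{-1}\Delta\,Q\bar Q.$$
For a configuration $n$ put
$$Q_n=\sum_p\chi_p\sum_{l=0}^{n_p-1}t_3^l\quad(DT),\qquad Q_n=\sum_p\chi_p\sum_{l=1}^{n_p}t_3^{-l}\quad(PT).$$
The rank $r$ one-leg vertices are
$$\mathsf V^\bullet_\lambda=\sum_nq^{|n|}\,\hat a(\mathsf v(G_\lambda,Q_n)).$$

For $r=1$ these are the usual normalized vertices, and $\mathsf v(G_\lambda,Q_n)$ has no constant term [MNOP, PT]. The same then holds for every $r$, because the cross terms involve $u_a/u_b$. We use two known theorems.

* For $r=1$, $\mathsf V^{DT}_\lambda=\mathsf V_\emptyset^{DT}\mathsf V^{PT}_\lambda$. This is the one-leg case of the main theorem of [KLT]; see [M2] for this normalization.
* For every $r$, $\mathsf V^{DT}_\emptyset((-1)^rq)=\operatorname{Exp}(\varphi/[t_3])$ [FMR].

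**Proposition 4.** *$\mathsf V^{DT}_\lambda=\mathsf V_\emptyset^{DT}\mathsf V^{PT}_\lambda$ in every rank.*

*Proof.* The idea is to place the $r$ partitions at distant corners of one large partition.

Fix $N$. Choose integers $0=i_1<\dots<i_r$ and $j_1>\dots>j_r=0$, with all consecutive gaps larger than $2(N+|\lambda|)$. Take the staircase partition whose addable boxes are the $(i_a,j_a)$. Attach the $a$-th component of $\lambda$ at $(i_a,j_a)$, and call the resulting partition $\tilde\lambda$. Under the substitution
$$u_a=t_1^{i_a}t_2^{j_a},\qquad v_a=t_1^{i_{a+1}}t_2^{j_a}\quad(a<r),\tag{5}$$
we have $G_{\tilde\lambda}=G_\lambda-U$, where now $U=\sum_{a<r}v_a$.

Consider configurations for $\tilde\lambda$ of size at most $N$. In the DT case, take a box of the support lying above $(i_a,j_a)$. The rectangle between the two consists of support boxes and attached boxes, so the box is within distance $N+|\lambda|$ of that corner. Thus these configurations are exactly the DT configurations for $\lambda$.

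In the PT case, a support box in the original staircase lies below one of the corners $(i_{a+1}-1,j_a-1)$. The rectangle between the two lies in the support, so the box is within distance $N$ of that corner. Thus a configuration consists of a PT configuration $n$ for $\lambda$ and $r-1$ arbitrary plane partitions. Its character is $Q_n+Q'$, where $Q'=\omega^{-1}\sum_av_a\bar\pi_a$ and the $\pi_a$ are the characters of the plane partitions.

Let $\mathsf V_0$ be the rank one vertex without legs. The rank one theorem gives, modulo $q^{N+1}$ and under (5),
$$\sum_{n\in DT}q^{|n|}\hat a(\mathsf v(G_\lambda-U,Q_n))=\mathsf V_0\sum_{n\in PT,\ Q'}q^{|n|+|Q'|}\hat a(\mathsf v(G_\lambda-U,Q_n+Q')),\tag{6}$$
where $|Q'|$ is the number of boxes in $Q'$.

Each coefficient in (6) depends on $u,v$ only through the $2r-2$ independent ratios $v_a/u_a$ and $v_a/u_{a+1}$. Under (5) these become $t_1^{i_{a+1}-i_a}$ and $t_2^{j_a-j_{a+1}}$. By choosing rapidly increasing gaps, we can keep any finite set of distinct monomials distinct. After clearing denominators, it follows that (6) holds for independent variables $u_a,v_a$. Since $N$ is arbitrary, it holds to all orders.

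We now take a limit of the kind used in [NO]. Multiply all $v_a$ by $s$ and let $s\to\infty$. Since $\bar\Delta=-\omega^{-1}\Delta$,
$$\mathsf v(G_\lambda-U,Q_n+Q')=\mathsf v(G_\lambda,Q_n)+\mathsf v(-U,Q')+A-\omega^{-1}\bar A,$$
where
$$A=\bar G_\lambda Q'+\omega^{-1}U\bar Q_n+\omega^{-1}\Delta\,Q'\bar Q_n.$$
The first two terms do not depend on $s$. The character $A$ has degree one in $s$ and rank $r|Q'|+(r-1)|n|$. As $w\to\infty$ we have $[1/(\omega w)]/[w]\to-\omega^{1/2}$. With $c=-\omega^{1/2}$, identity (6) therefore becomes
$$\mathsf V^{DT}_\lambda(c^{r-1}q)=\mathsf V^{PT}_\lambda(c^{r-1}q)\cdot\mathsf V_0(q)\sum_{Q'}(c^rq)^{|Q'|}\hat a(\mathsf v(-U,Q')).$$
So $\mathsf V^{DT}_\lambda/\mathsf V^{PT}_\lambda$ does not depend on $\lambda$. Taking $\lambda=\emptyset$ identifies it. ∎

*Proof of Theorem B.* By (4) and Lemma 3, it suffices to take $C=\mathbb P^1$ and prove $N_\lambda^{DT}=N_\emptyset^{DT}N_\lambda^{PT}$ together with the formula for $N^{DT}_\emptyset=Z_0^{DT}$.

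Let $\mathbb C^*$ act on $\mathbb P^1$ with cotangent weight $t_3$ at $0$. Lift it to the $M_i$ and $W_a$ so that it acts trivially over $0$. The fixed points of $C^{[n]}$ are the tuples $D_p=n'_p[0]+n''_p[\infty]$, for configurations with $n'+n''=n$. They are reduced, as they are in the ambient product of projective spaces.

By (3), at such a point
$$T^{\rm vir}-T_\lambda=\mathsf v(G_\lambda,Q_{n'})+\mathsf v(G_\lambda,Q_{n''})^\infty.$$
The superscript denotes the substitution $t_i\mapsto t_it_3^{m_i}$ for $i=1,2$, $u_a\mapsto u_at_3^{\deg W_a}$, and $t_3\mapsto t_3^{-1}$.

Apply virtual localization [GP] on the projective schemes $C^{[n]}$. It shows that $\mathsf V^\bullet_\lambda\cdot(\mathsf V_\lambda^\bullet)^\infty$ is coefficientwise regular at $t_3=1$, with value $N_\lambda^\bullet$. Proposition 4 now gives the product formula.

For $\lambda=\emptyset$, the formula of [FMR] gives $\operatorname{Exp}((\varphi-\varphi^\infty)/[t_3])$. At $t_3=1$ its argument is $(2\theta_3-m_1\theta_1-m_2\theta_2)\varphi|_{t_3=1}$, as required. ∎

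## 5. The Bethe formula

In this section we construct the $x^\lambda$ and prove (2). Summing over the components by Lagrange inversion follows the strategy of [Sc].

Fix $\lambda$ and variables $\xi_p$ for $p\in\lambda$. Put $\xi_p=0$ if $p$ has a negative coordinate. For each $p\in\lambda$ take three linear forms $\rho$, with signs $\epsilon_\rho$:
$$\xi_p-\xi_{p-(1,0)}\ \ (+1),\qquad\xi_p-\xi_{p-(0,1)}\ \ (+1),\qquad\xi_p-\xi_{p-(1,1)}\ \ (-1).\tag{7}$$
Substitute $x_p=\chi_p\exp\xi_p$ in (1). The part of trivial $T$-weight is then exactly $\sum_\rho\epsilon_\rho\exp\rho$, since the extra forms on the coordinate axes cancel in pairs. Define
$$\delta=\prod_\rho\rho^{\epsilon_\rho},\qquad\beta_p=\prod_\rho\rho^{\,\epsilon_\rho\,\partial\rho/\partial\xi_p},\qquad\Psi_p(\eta)=\sum_{\text{blocks }S\ni p}\ \prod_{p'\in S}\eta_{p'}.$$

**Lemma 5.** *The maps $\beta$ and $\Psi$ are mutually inverse birational maps, and $\det(\partial\log\beta_p/\partial\xi_{p'})=\delta^{-1}$.*

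*Proof.* We may assume $r=1$. Draw the box $p$ as the unit square with lower left corner $p$. Form an acyclic graph from the left sides of the boxes of $\lambda$, directed downwards, and their bottom sides, directed to the right. Call the vertices $p\in\lambda$ *internal* and the others *external*.

Give the left and bottom sides of the box $p$ the first two values in (7), and write $\xi(f)$ for the value on an edge $f$. At an internal vertex $v=p$, inflow and outflow both equal the third value in (7), which we call $\xi(v)$.

A flow conserved at internal vertices is freely determined by its values on vertical edges. These values are unimodular coordinates for $\xi$. So vectors $\xi$ correspond bijectively to such flows, and configurations correspond to nonnegative integral flows. Comparing indecomposable elements, blocks $S$ correspond to paths that join two external vertices through internal vertices.

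For the path of $S$,
$$\prod_{p\in S}\beta_p=\prod_{\text{edges }f}\xi(f)\Big/\prod_{\text{internal }v}\xi(v),$$
with both products taken along the path. Sum this over all paths through a fixed edge $f$. By conservation, the sum over continuations after $f$ contributes $1$, and so does the sum over the parts before $f$. The total is $\xi(f)$. This says that $\Psi(\beta(\xi))=\xi$, which proves the first claim.

The matrix in the second claim is that of the quadratic form
$$n\mapsto\sum_f\frac{n(f)^2}{\xi(f)}-\sum_v\frac{n(v)^2}{\xi(v)}.$$
Group the edges by their initial vertex. An edge $f$ leaving an external vertex is vertical and contributes $n(f)^2/\xi(f)$. An internal vertex with only a horizontal outgoing edge contributes $0$. An internal vertex $v$ with outgoing vertical edge $f$ and horizontal edge $f'$ contributes
$$\frac{\xi(v)}{\xi(f)\xi(f')}\Big(n(f)-\frac{\xi(f)}{\xi(v)}n(v)\Big)^2.$$
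Here $n(v)$ depends only on vertical edges that precede $v$. We have thus diagonalized the form by a unitriangular change of the vertical coordinates. Its determinant is $\prod_v\xi(v)/\prod_f\xi(f)=\delta^{-1}$. ∎

Take $C=\mathbb P^1$ and put $\ell_p=\deg L_p$. Let $h_S$ be the hyperplane class of $\operatorname{Sym}^{k_S}C=\mathbb P^{k_S}$. On $C\times\prod_S\mathbb P^{k_S}$ we have
$$V_p=\mathcal O(\ell_p+n_p)\boxtimes\mathcal O(\xi_p),\qquad\xi_p=\sum_{S\ni p}h_S.$$
A monomial $w$ in (1) corresponds to a line bundle, say of degree $l$ along $C$. It contributes $\hat a(w)^{\epsilon_w(1+l)}$. The integrand, with a monomial insertion $\tau$, is therefore $\Phi(\xi)\prod_p\phi_p(\xi)^{n_p}$, where
$$\Phi=\tau\,\frac{\delta}{\mathsf E}\,\Omega\prod_p\Pi_{x_p}^{-\ell_p},\qquad\phi_p=\frac{\beta_p}{\Pi_{x_p}}.$$
Both are units in $\mathbb K[[\xi]]$. With $\phi_S=\prod_{p\in S}\phi_p$, Lemma 2 gives
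$$Z_\lambda^{PT}=q^{\sum\ell_p}\sum_k\operatorname{Coeff}_{h^k}\Big(\Phi\prod_S(q^{|S|}\phi_S)^{k_S}\Big).$$

By the Lagrange–Good formula [Go], the sum over $k$ equals
$$\Phi\big/\det\big(\mathrm{Id}-(\partial(q^{|S|}\phi_S)/\partial h_{S'})\big),$$
evaluated at the unique solution of $h_S=q^{|S|}\phi_S$ in $q\mathbb K[[q]]$. The corresponding point $\xi^*$ satisfies $\xi^*=\Psi(q\phi(\xi^*))$. Using $\det(\mathrm{Id}-AB)=\det(\mathrm{Id}-BA)$, we obtain
$$Z_\lambda^{PT}=q^{\sum\ell_p}\,\frac{\Phi}{\det\big(\mathrm{Id}-\partial_\xi\Psi(q\phi(\xi))\big)}\bigg|_{\xi^*}.\tag{8}$$
Define $x_p^\lambda=\chi_p\exp\xi_p^*$.

*Admissibility.* A form in (7) is $\xi_p-\xi_{p'}$ with $p'<p$. Its value at $\xi^*$ is the sum of $q^{|S|}\phi_S(\xi^*)$ over the blocks containing $p$ but not $p'$. There is a unique smallest such block, namely the upper set generated by $p$. So the value is nonzero. Every monomial in (1) of nontrivial $T$-weight already differs from $1$ at $q=0$. Hence $x^\lambda$ is admissible.

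*Bethe equations.* Since no form (7) vanishes at $\xi^*$, Lemma 5 applies there. It gives $\beta_p(\xi^*)=q\phi_p(\xi^*)$, which says $\Pi_{x_p}(x^\lambda)=q$.

*The formula.* Lemma 5 also gives $\partial\Psi/\partial\log\eta=(\partial\log\beta/\partial\xi)^{-1}$. So the determinant in (8) equals
$$\delta\cdot\det\big(\partial\log(\beta_p/\phi_p)/\partial\xi_{p'}\big)=\delta H/\mathsf E.$$
It is $1+O(q)$, so $H(x^\lambda)\ne0$. Thus $Z^{PT}_\lambda=(\tau H^{-1}\Omega)(x^\lambda)$ in genus zero. By Lemma 3, $Z^{PT}_\lambda=(\tau H^{g-1}\Omega)(x^\lambda)$ in every genus. Summing over $\lambda$ and over the monomials of $\tau$ proves (2).

## 6. There are no other admissible solutions

Let $p_r(d)$ be the number of multipartitions of size $d$. The $x^\lambda$ are distinct up to permutation, since their constant terms are. To prove Theorem C(1), we show that there are at most $p_r(d)$ admissible solutions up to permutation. We use a framed version of the K-theoretic Hall product of Schiffmann and Vasserot [SV]. The standard facts on equivariant K-theory are in [CG, Chapter 5].

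In this section $V=\mathbb C^d$ and $W=\mathbb C^r$. Let $R_d$ be the vector space of tuples $(B_1,B_2,I,J)$. Let $X_d\subset R_d$ be the zero locus of $\mu=[B_1,B_2]+IJ$. Define $R_d^0$ and $X_d^0$ in the same way with $W=0$. Using coherent sheaves, put
$$\mathsf K_d=K_0^{GL_d\times T}(X_d)\otimes_{R(T)}\mathbb K,\qquad\mathsf K^0_d=K_0^{GL_d\times T}(X^0_d)\otimes_{R(T)}\mathbb K.$$
Pushforward to the ambient vector space gives $\Lambda_d$-linear maps $\iota$ from these groups to $\Lambda_d$.

**Two products.** Let $d=j+k$. We define $\star_\pm:\mathsf K_j\otimes\mathsf K_k^0\to\mathsf K_d$.

For the sign $+$, fix a subspace $V'\subset V$ of dimension $j$. Let $R_+\subset R_d$ consist of the tuples with $B_iV'\subset V'$ and $I(W)\subset V'$. For the sign $-$, fix $V'$ of dimension $k$. Let $R_-$ consist of the tuples with $B_iV'\subset V'$ and $J(V')=0$.

In each case let $P$ be the stabilizer of $V'$, with nilradical $\mathfrak n$. There is a linear surjection $R_\pm\to R_j\times R_k^0$. On the preimage of $X_j\times X_k^0$, the map $\mu$ takes values in $\kappa^{-1}\mathfrak n$. Pull $a\boxtimes b$ back to this preimage and tensor with the Koszul complex of $\mu$. Then induce from $P$ to $GL_d$ and push forward to $X_d$. This defines $a\star_\pm b$.

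Localization on $GL_d/P$ gives
$$\iota(a\star_\pm b)=\sum_{S\subset\{1,\dots,d\},\ |S|=k}\iota a(x_{S^c})\,\iota b(x_S)\,\zeta_S^\pm.$$
Here, with $\zeta(z)=(1-t_1z)(1-t_2z)(1-\kappa/z)/(1-z)$,
$$\zeta^+_S=\prod_{i\in S}\Big(\prod_a\big(1-\tfrac{u_a}{x_i}\big)\prod_{l\notin S}\zeta\big(\tfrac{x_l}{x_i}\big)\Big),\qquad\zeta^-_S=\prod_{i\in S}\Big(\prod_a\big(1-\tfrac{\kappa x_i}{u_a}\big)\prod_{l\notin S}\zeta\big(\tfrac{x_i}{x_l}\big)\Big).$$
The numerators come from $R_d/R_\pm$ and the Koszul complex. The denominators come from $GL_d/P$.

In $\prod_{i\in S}\Pi_{x_i}$, the factors involving two elements of $S$ cancel. Comparing the remaining factors gives
$$\prod_{i\in S}\Pi_{x_i}=\frac{\zeta_S^+}{\zeta_S^-}\prod_{i\in S}\prod_a\frac{\kappa^{1/2}x_i}{u_a}.\tag{9}$$
Put $b'=\kappa^{-rk/2}(u_1\cdots u_r)^k\det^{-r}\cdot b\in\mathsf K_k^0$. Then at every admissible solution $x$,
$$\iota(a\star_+b)(x)=q^k\,\iota(a\star_-b')(x).\tag{10}$$

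**Lemma 6.** *The products $a\star_+b$ with $k\ge1$ span a subspace of codimension at most $p_r(d)$ in $\mathsf K_d$.*

*Proof.* Stratify $X_d$ by the loci $X_d^{(j)}$ where $\dim V^{\rm gen}=j$. The quotient $\mathcal M_j=X_j^{(j)}/GL_j$ is the smooth instanton moduli space. It has $p_r(j)$ fixed points and is projective over an affine cone [NY].

Choose a generic cocharacter of $T$ that contracts this cone. Its Białynicki-Birula decomposition paves $\mathcal M_j$ by $p_r(j)$ representations of $T$. Hence $K_0^T(\mathcal M_j)$ is generated over $R(T)$ by $p_r(j)$ elements. Likewise, $K_0^{GL_k\times T}(\mathcal M_j\times X_k^0)$ is spanned by external products.

Up to nilpotents, $X_d^{(j)}=GL_d\times_PE$, where $E$ is the part of $R_+\cap X_d$ lying over $X_j^{(j)}\times X_k^0$. Over a point of this base, $\mu$ is a linear map from the off-diagonal blocks of $B_1,B_2,J$ to $\operatorname{Hom}(V/V',V')$. The dual of its cokernel consists of the maps $V'\to V/V'$ that commute with the $B_i$ and kill $I(W)$. These vanish, because $I(W)$ generates $V'$. So $E$ is a vector bundle over $X_j^{(j)}\times X^0_k$.

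The class $a\star_+b$ is supported on the strata of index at most $j$. On $X_d^{(j)}$ it is the class induced by the pullback of $a\boxtimes b$ to $E$. By homotopy invariance and restriction to the Levi subgroup, these classes span the equivariant K-group of $X^{(j)}_d$.

By the localization sequence and induction on $j$, the products with $k\geq1$ span the kernel of $\mathsf K_d\to K_0^T(\mathcal M_d)\otimes\mathbb K$. ∎

*Proof of Theorem C(1).* Take $N$ admissible solutions, distinct up to permutation. They lie in a finite extension of $\mathbb K((q))$. Let $\mathcal O$ be its discrete valuation ring.

We first show that every coordinate is a unit. For one solution, let $S$ be the set of indices $i$ for which $x_i$ has positive valuation. Up to sign, $\prod_{i\in S}\Pi_{x_i}$ is a product of ratios $[cw]/[c'w]$. Here $c,c'$ are constants, and $w$ is $x_i$ or $x_i/x_l$ with $i\in S$ and $l\notin S$. Each such $w$ has nonzero valuation, so each ratio has valuation zero. The product equals $q^{|S|}$, so $S$ is empty. Negative valuations are excluded in the same way.

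Evaluating $\iota$ at the $N$ solutions therefore maps $\mathsf K_d$ to $\mathcal O^N$. Let $L$ be the $\mathcal O$-span of the image. The class of the origin of $R_d$ maps under $\iota$ to $\prod(1-w^{-1})$, taken over the weights $w$ of $R_d$. This is nonzero at every admissible point. Since $\Lambda_d$ separates the solutions, $L$ is free of rank $N$.

By (10), all products $a\star_+b$ with $k\ge1$ map into $qL$. By Lemma 6, $L/qL$ is generated by $p_r(d)$ elements. Hence $N\le p_r(d)$. ∎

## 7. Rationality, duality and the cohomological limit

*Proof of Theorem C(3).* By C(1), the admissible solutions are the geometric points of a finite scheme over $\mathbb K(q)$. For $\tau\in\det^{rm/2}\Lambda_d$, the function $\tau H^{g-1}\Omega$ is a symmetric element of $\mathbb K(x)$, regular at these points. So the sum (2) is algebraic over $\mathbb K(q)$ and Galois invariant. It therefore lies in $\mathbb K(q)$.

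The involution $x_i\mapsto1/(\kappa x_i)$, $u_a\mapsto1/u_a$ permutes the monomials of (1) and preserves their coefficients. From the definitions, it acts by
$$\Pi_{x_i}\mapsto\Pi_{x_i}^{-1},\qquad\Pi_{u_a}\mapsto\Pi_{u_a}^{-1},\qquad\Pi_{t_k}\mapsto\Pi_{t_k}\prod_i\Pi_{x_i}^{-1},\qquad H\mapsto H.$$
It thus gives a bijection between the admissible solutions for $(u,q)$ and those for $(u^{-1},q^{-1})$. At corresponding solutions, $\Omega_{W^\vee}=q^{dm}\Omega_W$. By C(1), formula (2) is a sum over all admissible solutions, so the functional equation follows. ∎

*Proof of Corollary D.* By (3), the virtual dimension of $\mathcal A^\bullet(d,e)$ is $v=rd(2-2g-m)$, which does not depend on $e$. Substitute $t_i=\exp(bs_i)$ and $u_a=\exp(b\sigma_a)$, and put $R=\mathbb Q(s,\sigma)[[b]]$.

Rescale the Chern roots by $b$ and use $[\exp(by)]=by+O(b^3)$. This shows that $b^vZ_d^\bullet$ lies in $R((q))$ and reduces modulo $b$ to the cohomological series. Inserting $\tau=\det^{rm/2}$ or $\tau^\vee$ does not change the reduction.

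By C(3), we can write $b^vZ^{PT}_d(\tau)=A/B$ with $A$ a Laurent polynomial in $q$ and $B\in R[q]$ not divisible by $b$. Then $A\in R[q^{\pm1}]$. Reducing modulo $b$ proves rationality. Reducing the functional equation, with denominators cleared, proves its cohomological version.

Finally, as $b\to0$, the argument of $\operatorname{Exp}$ in Theorem B tends to
$$r\Big(m+(2g-2)\frac{(s_1+s_2)^2}{s_1s_2}\Big)\frac q{(1-q)^2}.$$
The coefficient is homogeneous of degree zero in $s$, and $\operatorname{Exp}(q/(1-q)^2)=\mathsf M(q)$. This gives the stated power of $\mathsf M$. ∎

**Example.** Let $r=d=1$ and $\deg W=0$. The Bethe root is $x=u(1+q\kappa^{-1/2})/(1+q\kappa^{1/2})$, and $H=[t_1][t_2]$. Formula (2) gives
$$Z_1^{PT}=(-1)^m[t_1]^{g-1+m_1}[t_2]^{g-1+m_2}\big((1+q\kappa^{1/2})(1+q\kappa^{-1/2})\big)^{-m/2}.$$
This agrees with the degree one formula in [M2], after inverting the $t_i$ and multiplying by $q^{1-g}$. It also shows that the parity condition in Theorem C(3) cannot be dropped.
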